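\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\upshape{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}

\title[Loop resolution for the elastic flow]{Energy quantization and loop resolution for the elastic flow of complete curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in any codimension, the elastic flow of a complete curve with finite bending and direction energy is uniformly asymptotic to finitely many borderline loops placed on the graph of an explicit solution to the heat equation. In the plane, the surviving loops all have the same orientation, which proves the energy quantization conjecture of Miura and Rupp. We also determine the distances between the planar loops up to a vanishing error. Finally, we show by examples that the limit at a fixed base point may depend on the time sequence, and that in higher codimension even the plane of a loop need not converge.
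\end{abstract}

\maketitle

\section{Introduction}

The \emph{elastic flow} is the fourth-order evolution equation
\begin{equation}\label{EF}
\partial_t\gamma=V:=-\nabla_s^2\kappa-\tfrac12|\kappa|^2\kappa+\kappa \tag{EF}
\end{equation}
for immersed curves $\gamma=\gamma(t,x)$ in $\R^n$, $n\ge2$. Here $s$ is arclength, $T:=\partial_s\gamma$ the unit tangent, $\kappa:=\partial_sT$ the curvature vector, and $\nabla_s$ the normal part of $\partial_s$. For closed curves it decreases the sum of bending energy and length, and it sub-converges to an elastica \cite{DKS}. For complete curves, Miura--Rupp \cite{MR} showed that the same role is played by
\[
E[\gamma]:=B[\gamma]+D[\gamma],\qquad B[\gamma]:=\frac12\int|\kappa|^2ds,\qquad D[\gamma]:=\frac12\int|T-e_1|^2ds .
\]
Extending work of Novaga--Okabe \cite{NO}, they proved that the flow exists for all time if $E$ is finite, and that its local limits along time sequences are horizontal lines or copies of the \emph{borderline elastica}
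\[
\gamma_b(s):=(s-2\tanh s)e_1+(2\sech s)e_2,\qquad E[\gamma_b]=8 .
\]

Local limits leave the global picture undetermined. Energy could spread over longer and longer flat arcs, and loops of opposite orientation could drift apart instead of cancelling. Miura--Rupp conjectured that in the plane neither happens, that is,
\begin{equation}\label{conj}
\lim_{t\to\infty}E[\gamma(t)]=8|N[\gamma_0]|,
\end{equation}
where $N$ is the rotation number \cite[Conjecture 7.18]{MR}. The difficulty is that the attraction of opposite loops is exponentially small in their distance, while the flat part of the curve may relax arbitrarily slowly.

In this paper we prove \eqref{conj} as part of a description of the whole curve, as $t\to\infty$, that involves neither subsequences nor translations. Two observations are used. First, the height of the curve, after a correction by a curvature term, solves the heat equation up to errors controlled by the dissipation, even across the loops. Second, in the plane, the flat part enters the equations of motion of the loops only through integrable terms and time derivatives of convergent quantities. It can therefore displace a loop only by a finite amount.

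Section \ref{sec:main} states the results and relates them to earlier work, and Section \ref{sec:prelim} collects the basic estimates. Section \ref{sec:loops} decomposes the curve at a fixed large time. The comparison with the heat equation is made in Section \ref{sec:heat}, and the motion of the loops is analyzed in Section \ref{sec:motion}. Section \ref{sec:examples} contains the examples.

\section{Main results}\label{sec:main}

Throughout, the assumptions on the initial curve are those of \cite[Theorem 2.8]{MR}:
\begin{equation}\label{data}
\gamma_0\in\dot C^\infty(\R;\R^n),\qquad \inf_\R|\partial_x\gamma_0|>0,\qquad E[\gamma_0]<\infty,
\end{equation}
where $\dot C^\infty$ means that all derivatives of positive order are bounded. We denote by $\gamma$ the solution to \eqref{EF} starting from $\gamma_0$.

\subsection{Loop resolution in any codimension}

We split vectors as $X=X^1e_1+\bar X$ with $\bar X\perp e_1$. The arclength parameter is normalized at the left end by
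\begin{equation}\label{arclength}
s(t,x):=\gamma^1(t,x)+\int_{-\infty}^x(1-T^1)\,ds ,
\end{equation}
which is finite since $1-T^1=\frac12|T-e_1|^2$. Let $\tilde\gamma(t,s)$ be the corresponding reparametrization. For a unit vector $\Omega\perp e_1$ put
\[
\Lambda_\Omega(s):=-2(1+\tanh s)e_1+(2\sech s)\Omega ,
\]
so that $se_1+\Lambda_\Omega(s)$ is a borderline elastica whose loop points in the direction $\Omega$. With the heat kernel $\Gamma_t(p):=(4\pi t)^{-1/2}e^{-p^2/4t}$, define
\[
U(t,p):=\int_\R\Gamma_t\big(p-\gamma_0^1(x)\big)\bar\gamma_0(x)\,\partial_x\gamma_0^1(x)\,dx,\qquad
\cH(t):=\frac12\int_\R|\partial_pU|^2dp .
\]
If the ends of $\gamma_0$ lie on the graph of a Lipschitz function $u_0$, then $U=\Gamma_t*u_0+O(t^{-1/2})$.

\begin{theorem}\label{thm:resolution}
Let $n\geq2$ and assume \eqref{data}. There are $K\in\N_0$ and, for large $t$, points $a_1(t)<\dots<a_K(t)$ and unit vectors $\Omega_1(t),\dots,\Omega_K(t)\perp e_1$, all of class $C^1$, with the following properties as $t\to\infty$.
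\begin{enumerate}
\item We have $E[\gamma(t)]\to8K$, and more precisely
\[
E[\gamma(t)]=8K+\cH(t)+o(t^{-1/5}).
\]
\item We have $a_{j+1}-a_j\to\infty$, and
\[
\tilde\gamma(t,s)=se_1+U(t,s)+\sum_{j=1}^K\Lambda_{\Omega_j(t)}\big(s-a_j(t)\big)+r(t,s),
\]
where $\|r(t)\|_{L^\infty(\R)}\to0$ and $\|\partial_s^mr(t)\|_{L^2(\R)}\to0$ for every $m\ge1$.
\item We have $|a_j(t)|\le\big(\frac{K-1}2+o(1)\big)\log t$ for every $j$.
\end{enumerate}
\end{theorem}

\begin{remark}
There is no universal rate for $E\to8K$. Indeed, for graphs such that the Fourier transform of $u_0'\in L^2$ is supported in $[-1,1]$, Plancherel's theorem shows that $\cH$ can decay more slowly than any given rate.
\end{remark}

For graphical curve shortening flows, a comparison with the heat equation is due to Nara--Taniguchi \cite{NT}. Static results on the energy carried by loops, based on the analogy with phase transitions, are found in \cite{Miura,BLNS}.

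\subsection{Planar flows}

In the plane the parameters are determined up to one additive constant.

\begin{theorem}\label{thm:planar}
Let $n=2$ and assume \eqref{data}. Then $K=|N[\gamma_0]|$, so that \eqref{conj} holds. Moreover, $\Omega_j=\operatorname{sign}(N[\gamma_0])e_2$ for all $j$, and there are constants $\alpha_j$ such that
\[
a_j(t)=\Big(j-\frac{K+1}2\Big)\log t+\alpha_j+o(1),\qquad \alpha_{j+1}-\alpha_j=\log\frac{24}{j(K-j)} .
\]
\end{theorem}

For instance, the two escaping loops of \cite[Example 7.17]{MR} are at arclength distance $\log(24t)+o(1)$. Since planar flows are also flows in $\R^n$, every $K$ occurs in Theorem \ref{thm:resolution}, and the constant in (iii) is optimal for every $n$.

\begin{remark}
If $N[\gamma_0]=0$, in particular if $\gamma_0$ is embedded, then $T-e_1$ and all $\partial_s^m\kappa$ tend to zero uniformly. This was known for $E[\gamma_0]<8$ \cite[Corollary 2.10]{MR}, and for embedded planar curves up to the energy $\approx10.9$ of the elastic pendant \cite[Theorem 1.1]{MR2}. In \cite{MR2} the general case $N=0$ is singled out as an open case of \eqref{conj}.
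\end{remark}

The loops turn out to obey a gradient system of Toda type, as transition layers do \cite{CP}. This system and its explicit logarithmic solution were studied by Merle--Zaag \cite{MZ} and C\^ote--Zaag \cite{CZ}. The closest analogue of Theorem \ref{thm:planar} is the theorem of C\^ote--Martel--Yuan \cite{CMY} on the damped Klein--Gordon equation, and our treatment of the interactions and of the reduced system follows the pattern of these works. In \cite{CMY} the linear flow decays exponentially, whereas here it has no spectral gap.

\subsection{Non-uniqueness of limits}

It is asked in \cite[Remark 7.14]{MR} whether the local limit is independent of the time sequence when $\gamma(t,0)$ is translated to the origin and arclength is measured from $x=0$. The answer is negative for every $n$.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item There is a planar $\gamma_0$ satisfying \eqref{data} such that the unit tangent at $x=0$ has no limit as $t\to\infty$.
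\item If $n\ge3$, there is $\gamma_0$ satisfying \eqref{data} such that $K=1$ and $a_1(t)=s(t,0)$, but $\Omega_1(t)$ has no limit as $t\to\infty$.
\end{enumerate}
\end{theorem}

Thus the directions $\Omega_j$ in Theorem \ref{thm:resolution} cannot be taken constant, and Theorem \ref{thm:planar} does not extend as it stands to $n\ge3$. We do not determine the exact distances between the loops for $n\ge3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and known results}

Fix $M\ge E[\gamma_0]$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $n$, $M$ and the order of differentiation. Rates in $o(\cdot)$ and the meaning of ``large $t$'' may depend on the solution. Functions along the curve are viewed as functions of the parameter \eqref{arclength}, and $\|\cdot\|_q$ is the norm of $L^q(ds)$. However, $\partial_t$ is always taken at fixed $x$.

We use the following results of \cite{MR} (Theorem 7.10, Proposition 4.3, and Lemmas 6.4, 6.5, 7.2, B.2). Under \eqref{data} there is a unique global solution such that, on bounded time intervals, $\gamma-\gamma_0$ is bounded with all derivatives and $\inf|\partial_x\gamma|>0$. It satisfies
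\begin{gather}
E[\gamma(t)]+\int_0^t\|V\|_2^2\,d\tau=E[\gamma_0],\label{energy}\\
\|\nabla_s^m\kappa\|_q+\|\partial_s^m\kappa\|_q\le C\qquad(t\ge1,\ m\in\N_0,\ q\in\{2,\infty\}).\label{bounds}
\end{gather}
Moreover $B[\gamma(t)]$ is continuous, and $N[\gamma(t)]$ is constant if $n=2$. We also use the formulae \cite[Lemma 2.1]{DKS}
\begin{equation}\label{evol}
\begin{gathered}
\partial_t(ds)=-\langle\kappa,V\rangle ds,\qquad\partial_tT=\nabla_sV,\qquad\partial_t\kappa=\partial_s\nabla_sV+\langle\kappa,V\rangle\kappa,\\
(\partial_t^\perp\nabla_s-\nabla_s\partial_t^\perp)X=\langle\kappa,V\rangle\nabla_sX+\langle\kappa,X\rangle\nabla_sV-\langle\nabla_sV,X\rangle\kappa
\end{gathered}
\end{equation}
for normal fields $X$.

\subsection{Dissipation}

All errors will be measured by
\[
\delta(t):=\Big(\sum_{i=0}^4\|\nabla_s^iV\|_2^2\Big)^{1/2},\qquad t\ge1 .
\]
Note that $\delta\le C$, and $\|\nabla_s^iV\|_\infty\le C\delta$ for $i\le3$.

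\begin{lemma}\label{lem:delta}
For $2\le t_1<t_2$ we have $\int_{t_1}^{t_2}\delta^2dt\le C\big(E[\gamma(t_1-1)]-E[\gamma(t_2)]\big)$. Moreover, $\delta\in L^2(1,\infty)$ and $\delta(t)\to0$.
\end{lemma}

\begin{proof}
By \eqref{evol}, \eqref{bounds} and induction, $\partial_t^\perp\nabla_s^m\kappa=\nabla_s^{m+2}V+O(\sum_{i\le m}|\nabla_s^iV|)$. Hence $\partial_t^\perp\nabla_s^2V=-\nabla_s^6V+O(\sum_{i\le4}|\nabla_s^iV|)$. We test with $\nabla_s^2V$; differentiation under the integral and integration by parts are justified by \eqref{bounds}. Using $\|\nabla_s^iV\|_2^2\le\|\nabla_s^{i-1}V\|_2\|\nabla_s^{i+1}V\|_2$ and Young's inequality, we get
\[
\frac d{dt}\|\nabla_s^2V\|_2^2+\|\nabla_s^4V\|_2^2\le C\|V\|_2^2 .
\]
Multiply by $\chi^2$, where $\chi(t):=\min\{1,t-t_1+1\}$, and integrate over $[t_1-1,t_2]$. The additional term is at most $2\chi\|V\|_2\|\nabla_s^4V\|_2$ and can be absorbed. With \eqref{energy} this gives the estimate. Finally, $\delta^2$ is integrable, and it is Lipschitz by \eqref{bounds}, so it tends to zero.
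\end{proof}

We have $s(t,x)=\lim_{x'\to-\infty}(\gamma^1(t,x')+\int_{x'}^xds)$, and $V$ vanishes at infinity for $t\ge1$. Thus \eqref{evol} and dominated convergence give
\begin{equation}\label{xi}
\partial_ts=-\xi,\qquad\xi:=\int_{-\infty}^x\langle\kappa,V\rangle ds,\qquad|\xi|\le C\delta\qquad(t\geq1).
\end{equation}
By \eqref{bounds}, $\xi$ is continuous in $(t,x)$.

\subsection{Force and corrected height}

Define
\[
G:=\nabla_s\kappa+\tfrac12|\kappa|^2T,\quad W:=T-e_1-G,\quad h:=T^1\bar\kappa-\kappa^1\bar T,\quad z:=\bar\gamma-h .
\]
The quantities $W$ and $z$ come from the classical first integrals of elasticae (cf.\ \cite{LS}), and both vanish on $\gamma_b$.

\begin{lemma}\label{lem:force}
For $t\ge1$ we have $\partial_sW=V$ and $\partial_sz=T^1\bar W-W^1\bar T$. Moreover,
\[
\|W\|_2\le C,\qquad \|W\|_\infty^2+\|W^1\|_\infty+\|W^1\|_2^2+\Big|\int\langle W,G\rangle ds\Big|\le C\delta .
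\]
\end{lemma}

\begin{proof}
The first identity follows from $\partial_s\nabla_s\kappa=\nabla_s^2\kappa-\langle\nabla_s\kappa,\kappa\rangle T$. Since $\partial_s\kappa+W+e_1$ is parallel to $T$,
\[
\partial_sh=T^1\partial_s\bar\kappa-(\partial_s\kappa^1)\bar T=-T^1\bar W+(W^1+1)\bar T,
\]
which is the second identity. Clearly $\|W\|_2\le C$, so $\|W\|_\infty^2\le2\|W\|_2\|V\|_2\le C\delta$.

For a normal field $X$ we have $X^1=\langle X,e_1-T\rangle$, and hence $\|X^1\|_1\le C\|X\|_2$. This gives $\|W^1\|_\infty\le\|V^1\|_1\le C\delta$ and $\|G^1\|_1+\|W^1\|_1\le C$. Thus $\|W^1\|_2^2$ and $\int W^1G^1ds$ are $O(\delta)$. Finally, $\bar G=\bar T-\bar W=\partial_sh-(1-T^1)\bar W-W^1\bar T$, so
\[
\int\langle\bar W,\bar G\rangle ds=-\int\Big(\langle\bar V,h\rangle+(1-T^1)|\bar W|^2+W^1\langle\bar W,\bar T\rangle\Big)ds=O(\delta).\qedhere
\]
\end{proof}

\section{Decomposition into loops}\label{sec:loops}

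\subsection{Decomposition of the curvature}

At a fixed time, choose an orthonormal normal frame that is parallel for $\nabla_s$ \cite{Bishop}. Let $k,v:\R\to\R^{n-1}$ be the components of $\kappa,V$ in this frame. With $'=\partial_s$ we have
\begin{equation}\label{ODE}
-k''+k-f(k)=v,\qquad f(k):=\tfrac12|k|^2k .
\end{equation}
The frame will never be differentiated in time. The function $Q:=2\sech$ satisfies $Q''=Q-\frac12Q^3$ and
\[
\int Q=2\pi,\qquad\int Q^2=8,\qquad\int Q^4=\frac{64}3,\qquad\int Q^3e^{\pm s}=16 .
\]
We call a critical point of $|k|^2$ a \emph{tip} if $|k|>1$ there.

\begin{proposition}\label{prop:decomp}
For $t$ large, say $t\ge t_0$, there is a constant number $K\le C$ of tips $a_1<\dots<a_K$. They are $C^1$ in $t$, with $|\dot a_j|\le C\delta$. Set
\[
Q_j:=Q(\cdot-a_j),\qquad\omega_j:=\frac{k(a_j)}{|k(a_j)|},\qquad S:=\sum_jQ_j\omega_j,\qquad\varepsilon:=k-S,
\]
and $d:=\min_j(a_{j+1}-a_j)$, where $d:=\infty$ if $K\le1$. Then
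\begin{equation}\label{decomp}
\|\varepsilon\|_{H^2}+e^{-d}\le C\delta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: critical points.} The quantities $|k'|^2-|k|^2+\frac14|k|^4$ and $k\wedge k'$ vanish at infinity and have derivatives $-2\langle k',v\rangle$ and $-k\wedge v$. Hence both are $O(\delta)$. At a critical point of $|k|^2$ we have $|k||k'|=|k\wedge k'|$, and therefore
\[
|k|^4\,\big|1-\tfrac14|k|^2\big|\le C\delta|k|^2+C\delta^2 .
\]
It follows that $||k|-2|+|k'|\le C\delta$ at a tip, and that $|k|+|k'|\le C\sqrt\delta$ at any other critical point.

Fix $R\ge1$. If $a$ is a tip and $\omega=k(a)/|k(a)|$, then \eqref{ODE} and Gronwall's lemma give
\begin{equation}\label{local}
\|k-Q(\cdot-a)\omega\|_{C^2([a-3R,a+3R])}\le C_R\,\delta .
\end{equation}
For large $t$, the point $a$ is thus a nondegenerate maximum of $|k|^2$ and the only tip in this interval. Since $\|k\|_2^2\le2M$, there are at most $2M$ tips. Since $R$ is arbitrary, $d\to\infty$.

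\emph{Step 2: the remainder.} Let $A:=\bigcup_j[a_j-R,a_j+R]$. On $A$ we have $|\varepsilon|\le C_R(\delta+e^{-d})$. Outside $A$ we have $|S|\le KQ(R)$, and also $|k|\le2Q(R)$ for large $t$, because the critical values of $|k|$ there are $O(\sqrt\delta)$. We fix $R=R(M)$ so large that $|f(k)-f(S)|\le\frac12|\varepsilon|$ outside $A$. Now
\begin{equation}\label{eps}
-\varepsilon''+\varepsilon=v+f(k)-f(S)+J,\qquad J:=f(S)-\sum_jf(Q_j\omega_j).
\end{equation}
Since $Q_iQ_j\le16e^{-d}$ for $i\ne j$, we have $|J|\le Ce^{-d}\sum_iQ_i$. Taking $L^2$-norms and absorbing $\frac12\|\varepsilon\|_2$, we obtain $\|\varepsilon\|_{H^2}\le C(\delta+e^{-d})$.

\emph{Step 3: the distances.} Let $a_{j+1}-a_j=d$, and let $b$ minimize $|k|$ on $[a_j,a_{j+1}]$. Then $b$ is a critical point but not a tip. By reflection we may assume $b-a_j\le d/2$. The function $Q-Q'=2e^s\sech^2s$ is at least $2e^{-s}$ for $s\ge0$, and at most $8\min\{e^{-s},e^{3s}\}$ everywhere. Hence
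\[
2e^{-d/2}-Ce^{-d}\le|S(b)-S'(b)|\le C(\sqrt\delta+e^{-d}).
\]
As $d\to\infty$, this gives $e^{-d}\le C\delta$, and \eqref{decomp} follows.

\emph{Step 4: dependence on time.} By \eqref{decomp}, $B[\gamma(t)]=4K+o(1)$. Since $B$ is continuous, $K$ is eventually constant. At a tip we have $\langle\kappa,\nabla_s\kappa\rangle=0$ and $\partial_s\langle\kappa,\nabla_s\kappa\rangle=-4+O(\delta)$, while $\partial_t\langle\kappa,\nabla_s\kappa\rangle=O(\delta)$ by \eqref{evol}. The implicit function theorem and \eqref{xi} complete the proof.
\end{proof}

From now on $t\ge t_0$. We put $\mu:=(1+d)e^{-d}$, with $\mu:=0$ if $K\le1$, so that $\int Q_iQ_j\le C\mu$ for $i\ne j$.

\subsection{The shape of a loop}

Let $\nu_j$ be the parallel unit normal field with components $\omega_j$. Let
\[
\bt_j:=T(a_j),\qquad \bn_j:=\nu_j(a_j)=\kappa(a_j)/|\kappa(a_j)| .
\]
By \eqref{evol}, \eqref{xi}, Proposition \ref{prop:decomp} and the definition of $W$,
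\begin{equation}\label{frame}
|\dot\bt_j|+|\dot\bn_j|\le C\delta,\qquad \bt_j=-e_1-W(a_j)+O(\delta)\to-e_1 .
\end{equation}
We define $\Omega_j:=-\bar\bn_j/|\bar\bn_j|$, so that $\bn_j+\Omega_j\to0$. With $\varphi_j(s):=\int_{a_j}^sQ_j$, the frame of the exact loop is
\begin{equation}\label{model}
\begin{aligned}
T_j^*&:=\cos\varphi_j\,\bt_j+\sin\varphi_j\,\bn_j=-(1-\tfrac12Q_j^2)\bt_j-Q_j'\bn_j,\\
\nu_j^*&:=-\sin\varphi_j\,\bt_j+\cos\varphi_j\,\bn_j .
\end{aligned}
\end{equation}
This pair solves the skew-symmetric system $X'=Q_jY$, $Y'=-Q_jX$. The pair $(T,\nu_j)$ solves the same system up to errors bounded by $|k-Q_j\omega_j|$, with the same data at $a_j$. Hence $\rho_j:=|T-T_j^*|+|\nu_j-\nu_j^*|$ satisfies $\rho_j(s)\le C\big|\int_{a_j}^s|k-Q_j\omega_j|\big|$. By \eqref{decomp} and Fubini's theorem,
\begin{equation}\label{rho}
\sup_{|s-a_j|\le R}\rho_j\le C_R\,\delta,\qquad\int Q_j\rho_j\,ds\le C(\delta+\mu).
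\end{equation}

\subsection{Energy and interaction}

Let $\cE(t):=E[\gamma(t)]-8K$, and define
\[
u_j:=\langle\omega_j,\omega_{j+1}\rangle e^{-(a_{j+1}-a_j)}\quad(1\le j<K),\qquad u_0:=u_K:=0 .
\]
These quantities, and the functions $v_j:=\langle v,\omega_j\rangle$, do not depend on the frame.

\begin{lemma}\label{lem:static}
We have $\cE=\frac12\|\bar W\|_2^2+O(\delta)$ and
\begin{equation}\label{interaction}
\int Q_j'v_j\,ds=32(u_j-u_{j-1})+O(\delta^2+\delta\mu).
\end{equation}
\end{lemma}

\begin{proof}
Since $T-e_1=W+G$, Lemma \ref{lem:force} gives
\[
E=\tfrac12\|\bar W\|_2^2+\int\big(\tfrac12|k|^2+\tfrac12|k'|^2+\tfrac18|k|^4\big)ds+O(\delta).
\]
Testing \eqref{ODE} with $k$ shows that the integral equals $\frac38\int|k|^4+O(\delta)$. By \eqref{decomp} this is $8K+O(\delta)$.

Next we test \eqref{eps} with $Q_j'\omega_j$, which lies in the kernel of the symmetric operator $-\partial_s^2+1-Df(Q_j\omega_j)$. We have the pointwise bounds
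\begin{align*}
|f(k)-f(S)-Df(Q_j\omega_j)\varepsilon|&\le C|\varepsilon|\Big(|\varepsilon|+\sum_{i\ne j}Q_i\Big),\\
|J-Df(Q_j\omega_j)(S-Q_j\omega_j)|&\le Ce^{-d}\sum_{i\ne j}Q_i .
\end{align*}
As $Df(Q_j\omega_j)\omega_j=\frac32Q_j^2\omega_j$, the left hand side of \eqref{interaction} equals
\[
-\frac32\sum_{i\ne j}\langle\omega_i,\omega_j\rangle\int Q_j^2Q_j'Q_i=\frac12\sum_{i\ne j}\langle\omega_i,\omega_j\rangle\int Q_j^3Q_i'
\]
up to $O(\delta^2+\delta\mu)$. On all of $\R$ we have $Q'(s)=\pm4e^{\pm s}+O(e^{\pm2s})$. Therefore $\frac12\int Q_j^3Q_i'=32\operatorname{sign}(i-j)e^{-|a_i-a_j|}+O(e^{-2d})$, and \eqref{interaction} follows.
\end{proof}

\section{Comparison with the heat equation}\label{sec:heat}

\subsection{Evolution of the corrected height}

For $\lambda\ge1$ and a function $F$ of at most linear growth along $\gamma(\tau)$, define
\[
P_\lambda^\tau F(p):=\int_{\gamma(\tau)}\Gamma_\lambda(p-\gamma^1)F\,ds .
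\]
Thus $U(t)=P_t^0(\bar\gamma T^1)$. We have $P_\lambda^\tau(T^1)=1$ and, integrating by parts,
\begin{equation}\label{P}
\partial_pP_\lambda^\tau(FT^1)=P_\lambda^\tau(\partial_sF),\qquad\partial_\tau P_\lambda^\tau(FT^1)=P_\lambda^\tau(T^1\partial_\tau F-V^1\partial_sF).
\end{equation}
Since $0\le s-\gamma^1\le M$, we have $|\partial_p^m\Gamma_\lambda(p-\gamma^1)|\le C\lambda^{-m/2}\Gamma_{2\lambda}(p-s)$. Young's inequality gives
\begin{equation}\label{Young}
\|\partial_p^mP_\lambda^\tau F\|_q\le C\lambda^{-\frac m2-\frac12(\frac1{q_0}-\frac1q)}\|F\|_{q_0}\qquad(1\le q_0\le q\le\infty).
\end{equation}
In particular, $\partial_pU(t)=P^0_t\bar T$ is an $L^2$-solution of the heat equation for $t\ge1$. By Plancherel's theorem $\cH$ is convex and decreases to zero, so that also $t\cH'(t)\to0$. We write
\[
I_\alpha(t):=\int_1^t(1+t-\tau)^{-\alpha}\delta(\tau)\,d\tau .
\]

\begin{proposition}\label{prop:heat}
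Identifying $p$ with $s$, we have
\begin{align}
\|z-U\|_\infty&\le C(\delta^{1/2}+I_{1/2})+o(t^{-1/4}),\label{heat0}\\
\|\bar W-\partial_pU\|_2&\le C(\delta+I_{3/4}+t^{-1/2}),\label{heat2}\\
\|W-\partial_pU\|_\infty&\le C(\delta+I_1+t^{-3/4}).\label{heat1}
\end{align}
\end{proposition}

\begin{proof}
Write $F\simeq F'$ if $\|F-F'\|_1\le C\delta$. We have $\|\partial_tT\|_2+\|\partial_t\kappa\|_2\le C\delta$ and $\|T-e_1\|_2+\|\kappa\|_2\le C$. Thus \eqref{evol} gives $\partial_th\simeq\partial_t\bar\kappa\simeq\partial_s\overline{\nabla_sV}$. Since also $\|\partial_tz\|_2\le C\delta$ and $\|\partial_sz\|_2\le C$,
\[
T^1\partial_tz-V^1\partial_sz=\partial_s\big(\bar W-\overline{\nabla_sV}\big)+F_1,\qquad\|F_1\|_1\le C\delta .
\]
By Lemma \ref{lem:force},
\[
T^1\big(\bar W-\overline{\nabla_sV}\big)=\partial_sz+F_2,\qquad F_2:=W^1\bar T-T^1\overline{\nabla_sV},\qquad\|F_2\|_2\le C\delta .
\]
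Applying \eqref{P}, we find for $\tau\ge1$ that
\[
(\partial_\tau-\partial_p^2)P_\lambda^\tau(zT^1)=P_\lambda^\tau F_1+\partial_pP_\lambda^\tau F_2 .
\]
We choose $\lambda=1+t-\tau$ and integrate over $\tau\in[1,t]$. For $Z:=P_1^t(zT^1)$ this yields
\[
Z=U(t)+Z_0+\int_1^t\big(P_{1+t-\tau}^\tau F_1+\partial_pP_{1+t-\tau}^\tau F_2\big)d\tau,
\]
where, again by \eqref{P},
\[
Z_0:=P_t^1(zT^1)-P_t^0(\bar\gamma T^1)=-P_t^1(hT^1)+\int_0^1P_t^\tau(T^1\bar V-V^1\bar T)\,d\tau .
\]
By \eqref{energy} there is a fixed $F_0\in L^2(\R)$ with $|\partial_p^mZ_0|\le Ct^{-m/2}\,\Gamma_{2t}*F_0$ and $\|F_0\|_2\le C$. Approximating $F_0$ by integrable functions shows that $\|Z_0\|_\infty=o(t^{-1/4})$. Together with \eqref{Young}, this proves the three estimates with $Z$ in place of $z$ and $\partial_pZ$ in place of $\bar W$ and $W$.

It remains to remove the smoothing. Since $P_1^t(T^1)=1$,
\[
|P_1^t(FT^1)(p)-F(p)|\le C\int\Gamma_2(p-s)|F(s)-F(p)|\,ds\le C(\Gamma_2*|\partial_sF|)(p).
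\]
For $F=z$, Lemma \ref{lem:force} gives $\|Z-z\|_\infty\le C\delta^{1/2}$. For $F=\bar W$, the identity $\partial_pZ=P_1^t(\bar WT^1)-P_1^t(W^1\bar T)$ gives $\|\partial_pZ-\bar W\|_q\le C\delta$ for $q=2,\infty$. Finally, $\|W^1\|_\infty\le C\delta$.
\end{proof}

\subsection{Quantization and resolution}

\begin{proof}[Proof of Theorem \ref{thm:resolution} (i)]
As a convolution of two $L^2$-functions, $I_{3/4}$ tends to zero. By \eqref{heat2} and Lemmas \ref{lem:force} and \ref{lem:static}, we get $\|W\|_2\to0$ and $\cE\to0$. Since $\cE$ is non-increasing, $\cE\ge0$. The same estimates give
\begin{equation}\label{L4}
\big|\sqrt{\cE}-\sqrt{\cH}\big|\le C(\delta^{1/2}+I_{3/4}+t^{-1/2})\in L^4(t_0,\infty),
\end{equation}
because convolution with $|t|^{-3/4}$ maps $L^2$ to $L^4$ by the Hardy--Littlewood--Sobolev inequality. Hence there are $t_-\in[t-t^{4/5},t]$ and $t_+\in[t,t+t^{4/5}]$ with $\cE(t_\pm)=\cH(t_\pm)+o(t^{-1/5})$. As $t\cH'\to0$, we also have $\cH(t_\pm)=\cH(t)+o(t^{-1/5})$. The claim follows from $\cE(t_+)\le\cE(t)\le\cE(t_-)$.
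\end{proof}

Using \eqref{L4} on $[t/2,t]$ instead, we obtain for later use
\begin{equation}\label{upper}
\cE(t)\le2\cH(t/2)+o(t^{-1/2}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:resolution} (ii)]
We first show that $I_{1/2}\to0$. The interval $[1,t/2]$ contributes at most $Ct^{-1/2}\int_1^t\delta$, which tends to zero since $\delta\in L^2$. By Lemma \ref{lem:delta} and part (i), uniformly for $1\le\ell\le t/2$,
\[
\int_{t-\ell}^t\delta^2d\tau=o(\ell/t)+o(t^{-1/5}).
\]
We split $[t/2,t]$ at the points $t-2^{-i}t$, $1\le i\le\log_2t$. By the Cauchy--Schwarz inequality its contribution is at most
\[
C\sum_i\Big(\int_{t-2^{-i}t}^t\delta^2d\tau\Big)^{1/2}=o(1)+o(t^{-1/10}\log t).
\]
Thus $I_{1/2}\to0$, and $\|z-U\|_\infty\to0$ by \eqref{heat0}.

For fixed $R$, it follows from \eqref{decomp} and \eqref{frame}--\eqref{rho} that
\[
T-e_1-\sum_j\Lambda_{\Omega_j}'(\cdot-a_j)\to0,\qquad h-\sum_jQ_j\Omega_j\to0
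\]
uniformly on $\bigcup_j[a_j-R,a_j+R]$. On the complement, the $L^2$-norm of $T-e_1=W+G$ and the supremum of $|h|$ are at most $Ce^{-R}+o(1)$. Hence the first convergence holds in $L^2(\R)$ and the second in $L^\infty(\R)$.

The first gives $\|\partial_sr\|_2\to0$, and the higher derivatives follow by interpolation with \eqref{bounds} and \eqref{Young}. Since $\frac12|\Lambda_\Omega'|^2=2\sech^2$, it also gives
\[
\gamma^1=s-\frac12\int_{-\infty}^s|T-e_1|^2=s-2\sum_j\big(1+\tanh(s-a_j)\big)+o(1)
\]
uniformly in $s$. The second gives $\bar\gamma=z+h=U+\sum_jQ_j\Omega_j+o(1)$ uniformly. Thus $\|r\|_\infty\to0$.
\end{proof}

\section{Motion of the loops}\label{sec:motion}

\subsection{Equations for the tips}

\begin{proposition}\label{prop:motion}
There are $C^1$-functions $r_j(t)\to0$ such that
\begin{equation}\label{motion}
\dot a_j=12(u_{j-1}-u_j)+\frac\pi4\langle\dot\bt_j,\bn_j\rangle+\dot r_j+O(\delta^2+\delta\mu).
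\end{equation}
\end{proposition}

\begin{proof}
We write $\approx$ for equality up to $O(\delta^2+\delta\mu)$. By \eqref{xi}, the time derivative at fixed $s-a_j$ is $D_t:=\partial_t+(\xi+\dot a_j)\partial_s$. In particular,
\[
D_tT=\nabla_sV+(\xi+\dot a_j)\kappa,\qquad\|D_tT\|_\infty\le C\delta .
\]
For $\phi\in\{Q,Q'\}$ and $\phi_j:=\phi(\cdot-a_j)$ we evaluate $\Theta_j[\phi]:=\int\phi_j\langle D_tT,\nu_j\rangle ds$ in two ways.

First, \eqref{model} gives $\langle D_tT_j^*,\nu_j^*\rangle=\langle\dot\bt_j,\bn_j\rangle$ and $|D_t\nu_j^*|\le C\delta$. Hence
\[
\langle D_tT,\nu_j\rangle=\langle\dot\bt_j,\bn_j\rangle+D_t\langle T-T_j^*,\nu_j^*\rangle+O(\delta\rho_j).
\]
By \eqref{rho} we obtain
\begin{equation}\label{exact}
\Theta_j[\phi]\approx\langle\dot\bt_j,\bn_j\rangle\int\phi+\frac d{dt}\int\phi_j\langle T-T_j^*,\nu_j^*\rangle ds,
\end{equation}
and the last integral tends to zero.

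Second, let $\Phi(s):=\int_s^\infty\phi Q$ and $m_i:=\int Q_iv_i\,ds$. We insert the formula for $D_tT$ and use $\int Q_j|k-Q_j\omega_j|\le C(\delta+\mu)$ and Fubini's theorem:
\begin{align*}
\Theta_j[\phi]&\approx-\int\phi_j'v_j+\int\phi_jQ_j(\xi+\dot a_j)\\
&=-\int\phi_j'v_j+\Phi(-\infty)\dot a_j+\int\langle k,v\rangle\Phi(\cdot-a_j).
\end{align*}
In the last integral we may replace $\langle k,v\rangle$ by $\sum_iQ_iv_i$. The function $\Phi$ approaches its limits at the rate $e^{-2|s|}$. Therefore $Q_i\Phi(\cdot-a_j)$ is $O(e^{-d})$-close in $L^2$ to $0$ if $i>j$, and to $\Phi(-\infty)Q_i$ if $i<j$. Thus
\[
\Theta_j[\phi]\approx\Phi(-\infty)\Big(\dot a_j+\sum_{i<j}m_i\Big)+\int(Q\Phi-\phi')(s-a_j)\,v_j\,ds .
\]
For $\phi=Q'$ we have $\Phi=-\frac12Q^2$ and $Q\Phi-\phi'=-Q$, so $\Theta_j[Q']\approx-m_j$. For $\phi=Q$ we have $\Phi=4(1-\tanh)$ and $Q\Phi-\phi'=4Q+3Q'$. Eliminating the $m_i$, we arrive at
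\[
8\dot a_j+3\int Q_j'v_j\,ds\approx\Theta_j[Q]+4\Theta_j[Q']+8\sum_{i<j}\Theta_i[Q'] .
\]
Now \eqref{interaction} and \eqref{exact} give \eqref{motion}, since $\int Q=2\pi$ and $\int Q'=0$.
\end{proof}

For $0\le j\le K$ we set
\[
\Sigma_j(t):=12\int_{t_0}^tu_j\,d\tau,\qquad w_j:=\frac{j(K-j)}2 .
\]
Both vanish for $j=0,K$, and $2w_j-w_{j-1}-w_{j+1}=1$ for $0<j<K$.

\subsection{The planar case}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Let $k$ be the signed curvature. Then each $\omega_j$ is a constant sign, and $\Omega_j=\omega_je_2$. The uniform convergence of the tangent in Theorem \ref{thm:resolution} (ii) shows that $N[\gamma_0]=\sum_j\omega_j$. This settles the case $K=0$.

In the plane, $\omega_j\langle\dot\bt_j,\bn_j\rangle$ is the derivative of the angle of $\bt_j$, and this angle converges by \eqref{frame}. After modifying $r_j$, we therefore have
\begin{equation}\label{planar}
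\frac d{dt}(a_j-r_j)=12(u_{j-1}-u_j)+O(\delta^2)+O(e^{-3d/2}),\qquad r_j\to0 .
\end{equation}
If $K=1$, then $a_1$ converges and we are done. Let $K\ge2$.

\emph{Step 1: the errors are integrable.} Absorbing the term $O(\delta^2)$ into $r_j$, we find locally Lipschitz functions $b_j=a_j+o(1)$ with $\dot b_j=12(u_{j-1}-u_j)+o(e^{-d})$. Let $F:=\sum_{j<K}\omega_j\omega_{j+1}e^{-(b_{j+1}-b_j)}$. Since $\max_j|u_j|=e^{-d}$ and $u_0=u_K=0$, there is $c>0$ such that for a.e.\ large $t$,
\[
\dot F=-12\sum_{j=1}^K(u_j-u_{j-1})^2+o(e^{-2d})\le-ce^{-2d}.
\]
As $F\to0$, this forces $F>0$. Since $F\le Ce^{-d}$, we get $\dot F\le-F^2/C$, and so $F\le C/t$ for large $t$. Consequently $\int_t^\infty e^{-2d}\le C/t$, and H\"older's inequality gives $\int_t^{2t}e^{-3d/2}\le Ct^{-1/2}$. Thus $e^{-3d/2}$ is integrable. By \eqref{planar} there are constants $c_j$ with
\begin{equation}\label{integrated}
a_j=c_j+\Sigma_{j-1}-\Sigma_j+o(1).
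\end{equation}

\emph{Step 2: the signs agree.} Since $a_{j+1}-a_j\to\infty$, we have
\[
A(t):=\min_{0<j<K}(2\Sigma_j-\Sigma_{j-1}-\Sigma_{j+1})\to\infty .
\]
The sequence $j\mapsto\Sigma_j-Aw_j$ is concave and vanishes at $j=0,K$, so it is nonnegative. Hence $\Sigma_j\to+\infty$ for $0<j<K$. But $\Sigma_j$ has the sign of $\omega_j\omega_{j+1}$. Therefore all $\omega_j$ coincide, and $K=|N[\gamma_0]|$.

\emph{Step 3: the positions.} Define $a_j^*(t)$ by $\sum_ja_j^*=\sum_jc_j$ and $a_{j+1}^*-a_j^*=\log(12t/w_j)$. Then $t\dot a_j^*=j-\frac{K+1}2=w_{j-1}-w_j$. By \eqref{integrated} it remains to show that $\zeta_j:=c_j+\Sigma_{j-1}-\Sigma_j-a_j^*$ tends to zero. Put $\beta_j:=\zeta_{j+1}-\zeta_j$. Then $12tu_j=w_je^{\eta_j-\beta_j}$ with $\eta_j\to0$, and summation by parts yields
\[
\frac t2\frac d{dt}|\zeta|^2=\sum_{j=1}^{K-1}w_j\beta_j\big(e^{\eta_j-\beta_j}-1\big).
\]
A summand is positive only if $\beta_j$ lies between $0$ and $\eta_j$, and then it is $o(1)$. Since $\sum_j\zeta_j=0$, we have $|\zeta|\le C\max_j|\beta_j|$. Thus for every $\sigma>0$ there is $c_\sigma>0$ such that $\frac d{dt}|\zeta|^2\le-c_\sigma/t$ whenever $|\zeta|\ge\sigma$ and $t$ is large. As $1/t$ is not integrable, $\zeta\to0$.
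\end{proof}

\subsection{General codimension}

For $n\ge3$ the term $\langle\dot\bt_j,\bn_j\rangle$ is no longer the derivative of an angle, and we estimate it by means of the heat equation.

\begin{proof}[Proof of Theorem \ref{thm:resolution} (iii)]
By \eqref{frame} and \eqref{heat1},
\[
\bt_j=-e_1-\partial_pU(t,a_j)+X_j,\qquad|X_j|\le C(\delta+I_1+t^{-3/4}).
\]
By \eqref{Young}, $|\frac d{dt}\partial_pU(t,a_j)|\le C(t^{-5/4}+t^{-3/4}\delta)$, which is integrable. Integrating $\langle\dot X_j,\bn_j\rangle$ by parts, we get
\[
\Big|\int_{t_0}^t\langle\dot\bt_j,\bn_j\rangle d\tau\Big|\le C+C\int_{t_0}^t\delta I_1\,d\tau .
\]
Young's inequality gives $\|I_1\|_{L^2(1,t)}\le C\log t$. Distinguishing $d\le\log\tau$ from $d>\log\tau$, we also have $\mu(\tau)\le C(1+\log\tau)(\delta+\tau^{-1})$, so $\|\mu\|_{L^2(t_0,t)}\le C\log t$. Since $\|\delta\|_{L^2(t_1,\infty)}\to0$ as $t_1\to\infty$, it follows that $\int_{t_0}^t\delta(I_1+\mu)\,d\tau=o(\log t)$. Hence \eqref{motion} yields
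\[
a_j=\Sigma_{j-1}-\Sigma_j+o(\log t).
\]
This is the claim if $K=1$. If $K\ge2$, let $m(t):=\max_{0<j<K}\Sigma_j/w_j$ and $\eta>0$. For large $t$ and an index $j$ attaining the maximum,
\[
a_{j+1}-a_j\ge(2w_j-w_{j-1}-w_{j+1})m-\eta\log t=m-\eta\log t .
\]
Thus $\dot m\le24t^\eta e^{-m}$ for a.e.\ large $t$. Integrating and letting $\eta\to0$ gives $m\le(1+o(1))\log t$. Both $-a_1$ and $a_K$ are at most $\frac{K-1}2m+o(\log t)$, so the claim follows.
\end{proof}

\section{Non-convergent examples}\label{sec:examples}

We place a single loop on an oscillating solution of the heat equation. Such solutions appear in Collet--Eckmann \cite{CE}, and are used for the curve shortening flow in \cite{NT} and \cite[Example 7.5]{MR}. Identify the $(e_2,e_3)$-plane with $\mathbf C$, and for small $\epsilon>0$ let
\[
g(p):=\epsilon(1+p^2)^{\mathrm i/2},\qquad\gamma_0:=\gamma_b+g(\gamma_b^1).
\]
For the planar example we replace $g$ by its real part. As $\|g'\|_{H^1}\le C\epsilon$, the curve $\gamma_0$ satisfies \eqref{data} with $E[\gamma_0]<16$. We take $M=16$, so that all constants $C$ are independent of $\epsilon$.

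By uniqueness, $\gamma^1$ stays odd and $\bar\gamma$ stays even in $x$. By continuity, $T=-e_1$ at $x=0$ for all $t$. Theorem \ref{thm:resolution} now implies $K=1$. By symmetry the tip is at $x=0$. Hence $0\le a_1\le M$, $\bt_1=-e_1$, and $\bn_1=-\Omega$, where $\Omega:=\Omega_1$.

We have $U=\Gamma_t*g+P_t^0(\bar\gamma_bT^1)$, where $\bar\gamma_b$ is integrable. Put $y_0(t):=(\Gamma_t*g)(0)$. Since $g$ is bounded,
\begin{equation}\label{y0}
|U(t,p)-y_0(t)|\le C(1+|p|)t^{-1/2},\qquad|\dot y_0|\le C/t .
\end{equation}
Rescaling and dominated convergence give
\begin{equation}\label{circle}
y_0(t)=\epsilon c_0t^{\mathrm i/2}+o(1),\qquad c_0:=\int\Gamma_1(p)|p|^{\mathrm i}dp,
\end{equation}
with the real part taken in the planar case. Here $c_0\ne0$, since $c_0$ is $2^{\mathrm i}\pi^{-1/2}$ times Euler's gamma function at $\frac{1+\mathrm i}2$.

\begin{proof}[Proof of Theorem \ref{thm:examples} (i)]
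Here $N[\gamma_0]=1$ and $\Omega=e_2$. By Theorem \ref{thm:resolution} (ii), \eqref{y0} and \eqref{circle}, the function $y(t):=\langle\gamma(t,0),e_2\rangle-2$ is bounded and has no limit.

Let $\hat\gamma_b(\theta)$, $\pi<\theta<2\pi$, be the half $s>0$ of $\gamma_b$ parametrized by its tangential angle. Its curvature is $2\sin\frac\theta2$. Define a diffeomorphism $\Psi:(\pi,2\pi)\to\R$ by
\[
\Psi'(\theta)=\big(2\sin\tfrac\theta2\sin\theta\big)^{-1},\qquad\Psi(\tfrac{3\pi}2)=0,
\]
and let $A$ be the compact interval $\{|\Psi|\le2\sup|y|+1\}$. By \eqref{decomp} and \eqref{rho}, any arc of fixed length starting at the tip is $O(\delta)$-close in $C^2$ to $\gamma_b+ye_2$.

Fix a large $t_1$, and let $x_0>0$ be the first parameter at which the tangential angle of $\gamma(t_1)$ equals $\frac{3\pi}2$. Let $\theta(t)$ be the angle at $x_0$. As long as $\theta$ stays in $A$,
\[
\gamma(t,x_0)=\hat\gamma_b(\theta)+ye_2+X,\qquad|X|+|\dot\theta|\le C_A\delta .
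\]
The velocity at $x_0$ is normal, so
\[
0=\frac{\dot\theta}{2\sin(\theta/2)}+\dot y\sin\theta+\langle\dot X,T\rangle .
\]
Dividing by $\sin\theta$, we obtain
\[
\Big|\frac d{dt}\Big(\Psi(\theta)+y+\frac{\langle X,T\rangle}{\sin\theta}\Big)\Big|\le C_A\delta^2 .
\]
If $t_1$ is large enough, $\Psi(\theta)+y$ therefore changes by less than $\frac12$. Hence $\theta$ never leaves $A$, and $\Psi(\theta)+y$ converges. Since $y$ has no limit, neither has $\theta$. The curve $\gamma_0(\cdot+x_0)$ is the desired initial datum.
\end{proof}

In space, the loop follows the motion of the flat part as the frame of a bicycle follows the front wheel (cf.\ \cite{FLT}). This is expressed by \eqref{bicycle} below.

\begin{proof}[Proof of Theorem \ref{thm:examples} (ii)]
\emph{Step 1: the equation for $\Omega$.} Let $\Pi$ be the orthogonal projection onto $\{e_1,\Omega\}^\perp$, and let $Y:=\frac1{2\pi}\int Q_1\bar\gamma\,ds$. At a fixed time, extend a unit vector $b\perp e_1,\Omega$ from the tip to a parallel normal field $\mathbf b$, with components $\eta\perp\omega_1$. Since $\partial_s\mathbf b=-\langle\varepsilon,\eta\rangle T$, we have $|\mathbf b-b|\le C\delta|s-a_1|$. Using $D_t\gamma=V+(\xi+\dot a_1)T=O(\delta)$ and \eqref{ODE}, we get
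\[
2\pi\langle\dot Y,b\rangle=\int Q_1\langle v,\eta\rangle ds+O(\delta^2)=\frac12\int Q_1(Q_1^2-|k|^2)\langle\varepsilon,\eta\rangle ds+O(\delta^2).
\]
Thus $\Pi\dot Y=O(\delta^2)$. On the other hand, $\int Q_1h\,ds=8\Omega+O(\delta)$ by \eqref{decomp} and \eqref{rho}. With \eqref{heat0} and \eqref{y0} this gives
\[
Y=\frac4\pi\Omega+y_0+X,\qquad|X|\le C(\delta^{1/2}+I_{1/2})+o(t^{-1/4}).
\]
In particular $X\to0$, and
\begin{equation}\label{bicycle}
\frac4\pi\dot\Omega+\Pi\dot y_0+\Pi\dot X=O(\delta^2).
\end{equation}

\emph{Step 2: the error is quadratic in $\epsilon$.} Split $g$ by a cutoff at $|p|\sim\sqrt t$, and use $|g|\le\epsilon$ for the inner part and $|g'|\le\epsilon/|p|$ for the outer part. This gives $\|\partial_p\Gamma_t*g\|_2\le C\epsilon t^{-1/4}$, so $\cH\le C\epsilon^2t^{-1/2}$ for large $t$. By \eqref{upper}, Lemma \ref{lem:delta} and dyadic summation, for large $L$,
\[
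\|\delta\|_{L^2(L/2,\infty)}\le C\epsilon L^{-1/4},\qquad\int_1^L\delta\,dt\le C\epsilon L^{1/4}.
\]
Let $J_L:=[L,e^{4\pi}L]$. On $J_L$, the part of $I_{1/2}$ coming from $\tau\le L/2$ is at most $C\epsilon L^{-1/4}$. By Young's inequality, the other part has $L^2(J_L)$-norm at most $CL^{1/2}\|\delta\|_{L^2(L/2,\infty)}$. Hence $\|I_{1/2}\|_{L^2(J_L)}\le C\epsilon L^{1/4}$. Since $\|\delta^{1/2}\|_{L^2(J_L)}\le CL^{1/8}$, we conclude that for large $L$,
\begin{equation}\label{quadratic}
\int_{J_L}\delta|X|\,dt\le C\epsilon^2 .
\end{equation}

\emph{Step 3: conclusion.} Suppose that $\Omega$ converges, so that $\Pi\to\Pi_\infty$. We integrate \eqref{bicycle} from $L$ to $t\in J_L$, and integrate the term $\Pi\dot X$ by parts. Using $|\dot\Pi|\le C\delta$, \eqref{y0} and \eqref{quadratic}, we find
\[
\limsup_{L\to\infty}\max_{t\in J_L}\big|\Pi_\infty\big(y_0(t)-y_0(L)\big)\big|\le C\epsilon^2 .
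\]
The range of $\Pi_\infty$ contains a unit vector of the $(e_2,e_3)$-plane. By \eqref{circle}, on $J_L$ the point $y_0$ traverses a full circle of radius $\epsilon|c_0|$ in that plane, up to $o(1)$. The left hand side is therefore at least $\epsilon|c_0|$, which is a contradiction for small $\epsilon$.
\end{proof}

\end{document}
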